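# Optimal Fault-Tolerant Spanners in Constant Rounds of the Congested Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parter and Yogev computed $(2k-1)$-spanners with $\widetilde O(n^{1+1/k})$ edges for unweighted graphs in $O(\log k)$ rounds of the congested clique, and later work reached $O(1)$ rounds. A single vertex failure can disconnect such a spanner. We show that constantly many rounds suffice for any number of vertex failures, with no loss in stretch or size.

For all $k,f\ge1$, we give a randomized $O(1)$-round construction of an $f$-vertex-fault-tolerant $(2k-1)$-spanner of a weighted graph with $O(f^{1-1/k}n^{1+1/k})$ edges. The constants do not depend on $k$ or $f$. The size matches the sequential greedy bound and is optimal under the girth conjecture.

## 1 Introduction & Related Work

A subgraph $H\subseteq G$ is a *$t$-spanner* if it preserves all distances up to a factor $t$. It is *$f$-vertex-fault-tolerant* ($f$-VFT) if $H-F$ is a $t$-spanner of $G-F$ for every set $F$ of at most $f$ vertices.

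We work in the *congested clique*. Each vertex initially knows its own edges, and in each round it may send one word of $O(\log n)$ bits to every other vertex. Local computation is unrestricted, and weights are positive integers bounded by $\mathrm{poly}(n)$.

**Spanners in the congested clique.** Parter and Yogev [PY18] gave a randomized $O(\log k)$-round algorithm for $(2k-1)$-spanners of unweighted graphs, together with deterministic variants. Dory, Fischer, Khoury and Leitersdorf [DFKL21] reached $O(1)$ rounds with stretch $O(k)$, and Cho, Dory, Maus and de Vos [CDMV26] obtained this deterministically. Chechik and Zhang [CZ22] achieved stretch $2k-1$ and size $O(n^{1+1/k})$ in $O(1)$ rounds for unweighted graphs. For weighted graphs they lose either a factor $1+\varepsilon$ in stretch or a factor $k$ in size.

**Fault-tolerant spanners.** Bodwin and Patel [BP19] proved that the greedy $f$-VFT $(2k-1)$-spanner has $O(f^{1-1/k}n^{1+1/k})$ edges. This is tight under Erdős' girth conjecture [BDPW18], and it can be attained in sequential polynomial time [BDR21]. Dinitz and Robelle [DR20] asked for better distributed constructions, noting that the greedy algorithm is hard to parallelize. The closest earlier result is Parter's CONGEST algorithm [Par22], which takes polylogarithmically many rounds and loses polylogarithmic factors in size.

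### Our Results and Approach in a Nutshell

> **Theorem 1.** There is a randomized congested clique algorithm that, given a weighted $n$-vertex graph and integers $k,f\ge1$, runs for $O(1)$ rounds and w.h.p. outputs an $f$-VFT $(2k-1)$-spanner with $O(f^{1-1/k}n^{1+1/k})$ edges. The constants are independent of $n$, $k$ and $f$.

| | Weighted | Faults | Stretch | Size | Rounds |
|---|---|---|---|---|---|
| [PY18] | no | none | $2k-1$ | $\widetilde O(n^{1+1/k})$ | $O(\log k)$ |
| [CZ22] | no | none | $2k-1$ | $O(n^{1+1/k})$ | $O(1)$ |
| [CZ22] | yes | none | $2k-1$ | $O(kn^{1+1/k})$ | $O(1)$ |
| [CDMV26], deterministic | yes | none | $O(k)$ | $O(n^{1+1/k})$ | $O(1)$ |
| [Par22] | yes | any $f$ | $2k-1$ | $\widetilde O(f^{1-1/k}n^{1+1/k})$ | $\mathrm{polylog}\,n$ |
| **Theorem 1** | yes | any $f$ | $2k-1$ | $O(f^{1-1/k}n^{1+1/k})$ | $O(1)$ |

The case $f=1$ implies the randomized bounds of [PY18] and [CZ22]. The case $k=\lceil\log n\rceil$ gives a certificate for $(f+1)$-vertex-connectivity with $O(fn)$ edges. We do not know how to make the algorithm deterministic.

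**Our approach.** We color the vertices randomly with $q=\Theta(f)$ colors and run one *trial* per color. A trial tries to connect the endpoints of each edge by a short path through vertices of its own color. Each fault damages only $O(1)$ trials, so an edge served by most trials can be discarded. Vertex sampling for fault tolerance appears in [DK11], and voting among samples in [BDR21]. In [BDR21] the samples share one sequential greedy process, whereas our trials run in parallel.

A contraction step in the spirit of [DFKL21] first removes the high-degree part of the graph. We then split the rest into sparse and dense parts at radius about $k/2$, following [PY18].

**Handling the sparse region.** When $f$ is large, a trial can afford all edges inside its color class, and every other vertex attaches to the class by its own greedy process. When $f$ is small, a Linial–Saks-type decomposition [LS93] cuts the graph into pieces that fit in one machine, where the greedy algorithm of [BP19] is run.

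**Handling the dense region.** As in [PY18], we apply one Baswana–Sen step [BS07] and then connect pairs of clusters.

**Graph notations.** Edges are ordered by weight, with ties broken by identifiers, and $e<e'$ refers to this order. The *bottleneck* of a path is its largest edge, or $-\infty$ if it has no edges. An *arc* is an oriented edge. We write $U+v$ for $U\cup\{v\}$. The Moore bound states that a graph on $z$ vertices with no cycle of length at most $2t$ has at most $z^{1+1/t}+z$ edges.

**Road-map.** Section 2 sets up the tools. Sections 3, 4 and 5 treat the high-rank, sparse and dense edges. Section 6 proves Theorem 1, and Appendix A covers bounded $k$.

## 2 Trials, Votes and Short Paths

Set
$$k_0=10^4,\qquad q=4k_0f,\qquad N=n/q,\qquad \delta=N^{1/k}.$$
It suffices to keep $O(qn\delta)$ edges. If $k=1$ or $N<4$, we keep all edges. If $k>\log_2N$, we replace $k$ by $\lfloor\log_2N\rfloor$, for which $\delta\le4$. So assume $k\ge2$ and $\delta\ge2$. Sections 3–5 assume $k\ge k_0$, and hence $\delta^{100}\le N^{0.01}$.

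An edge $e=(u,v)$ is *protected* if, after any $f$ vertices other than $u,v$ fail, the kept edges contain a $u$–$v$ path of weight at most $(2k-1)w(e)$. Kept edges are protected. Our goal is to protect every edge.

### 2.1 Trials and Votes

Draw $k_0$ independent uniform colorings $V\to[q]$. The *samples* of trial $c\in[q]$ are the $k_0$ classes of color $c$. Within one trial the samples are independent, and each contains every vertex independently with probability $1/q$. Each trial also has its own independent coins.

All trials run the same procedure. It keeps some edges and declares each input edge *served* or *missed*. It may declare $e=(u,v)$ served only if its kept edges contain a $u$–$v$ walk of weight at most $(2k-1)w(e)$ whose vertices, apart from $u$ and $v$, lie in its samples.

In a *vote*, we choose a *jury* of $\Theta(\log n)$ independent uniform trials. An edge is *left over* if at least half of the jury misses it.

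**Lemma 2.** W.h.p., every left-over edge is missed by more than $q/4$ trials, and every other input edge is protected. In particular, the number of left-over edges is at most four times the average number missed by a trial.

*Proof.* By Chernoff bounds, w.h.p. no edge missed by at most $q/4$ trials is left over, and every edge served by at most $q/4$ trials is left over. Any $f$ vertices meet the samples of at most $k_0f=q/4$ trials. So an edge served by more trials retains a walk. ∎

When bounding expected sizes, we omit the negligible contribution of such low-probability failures.

### 2.2 Communication

A *task* is a local computation with $O(n)$ words of input and output. Lenzen [Len13] showed that routing and sorting take $O(1)$ rounds when each vertex sends and receives $O(n)$ words. Thus in $O(1)$ rounds we can sort, aggregate, look up and copy $O(n^2)$ one-word records, and run tasks of total size $O(n^2)$.

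All our procedures consist of $O(1)$ such operations. The *volume* of a procedure is the number of words it processes over all trials. A procedure is *cheap* if its volume is $O(n^2/N^{0.01})$.

With one exception, noted in Section 4.2, the load bounds stated below hold with probability $1-n^{-\Omega(1)}$. Where no reason is given, they follow from Markov's inequality with polynomial slack, or from the w.h.p. bound $O(N+\log n)$ on sample sizes. A run that would violate a load bound is abandoned.

**Lemma 3.** Suppose that, for the jury's trials, every vertex has a *long* and a *short* label, each of $O(n)$ words, with total sizes $O(n^{1.8})$ and $O(n^{1.1})$. Allow also $O(n)$ words of public data. Suppose that an edge is served exactly when one of its arcs $(u,v)$ satisfies a condition determined by the arc, the public data, the long label of $u$ and the short label of $v$. Then a vote on $m'$ edges has volume $O(m'+n^{1.9})$.

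*Proof.* Partition $V$ into $O(n^{0.8})$ groups with $O(n)$ words of long labels each. Partition it also into $O(n^{0.1})$ groups with $O(n)$ words of short labels each. For each pair of groups, cut the arcs from the first to the second into chunks of at most $n$. Give each chunk to a task, together with the labels and the public data. There are $O(n^{0.9}+m'/n)$ tasks. Each arc returns one bit per juror, which is $O(1)$ words. ∎

A *search* consists of at most $k$ synchronous Bellman–Ford steps. It minimizes weight, number of edges or bottleneck, and it may ignore edges above a threshold. Its *table* lists the reached vertices with their values. The next lemma uses a known path-listing technique; see [CZ22, BCCDL24].

**Lemma 4.** Let $k\ge k_0$. Consider searches in a graph with $O(n\delta^{100})$ edges. Suppose that their tables have known size bounds, each $O(n)$, with sum at most $T$, where $T\ge n$. Then all searches can be run with volume $O(TN^{0.06})$.

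*Proof.* Let $\ell=\lfloor k/2000\rfloor$. Split the edges into $\lceil\delta^{100}\rceil\ell$ blocks of $O(n/\ell)$ edges. The number of sets of $\ell$ blocks is at most $(3\lceil\delta^{100}\rceil)^\ell\le\delta^{103\ell}\le N^{0.06}$.

Pack the tables into $O(T/n)$ batches of $O(n)$ words. For each batch and each set of $\ell$ blocks, one task performs the next $\ell$ steps (or the remaining ones, if fewer) using only those blocks. Every path of at most $\ell$ edges lies in one such set, so the entrywise minimum of the answers is correct. Repeat $\lceil k/\ell\rceil=O(1)$ times. ∎

### 2.3 The Linking Step

This is a Baswana–Sen step restricted to a sample. We are given a set of arcs, and a center $c(v)$ for each head $v$. Take a fresh sample $W$, and mark each center independently with probability $1/\delta$.

Every vertex $u$ scans its outgoing arcs in increasing order. An arc $(u,v)$ is *new* if $u$ has no link yet to a vertex with center $c(v)$. A new arc with $v\in W$ is kept as a *link*. When a link leads to a marked center, $u$ *joins* that center and stops scanning.

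**Observation 5.** The expected number of new arcs of $u$ is $q$ times its expected number of links, and the latter is at most $\delta$.

*Proof.* Reveal whether $v\in W$ only when $(u,v)$ is scanned. Each new arc then becomes a link with probability $1/q$. The links lead to distinct centers, and each of them ends the scan with probability $1/\delta$. ∎

Counting by unrevealed coins, as in the sampling lemma of [KKT95], recurs throughout the paper.

## 3 Handling the High-Rank Edges

The *position* of an edge at an endpoint is its index in that endpoint's sorted edge list. Its *rank* is the smaller of its two positions. Let $d_j=\delta^{2^{j+4}}$, so that $d_1=\delta^{32}$ and $d_{j+1}=d_j^2$.

Let $G_{low}$ consist of the edges of rank at most $qd_1$. Let the class $E_j$ consist of the edges with rank in $(qd_j,qd_{j+1}]$. Then $|E_j|\le qnd_j^2$, and only classes with $d_j<N$ occur. A class is *top* if $d_j>N^{1/4}$. There are at most two top classes, and we process them separately from the others.

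**Lemma 6.** All classes can be protected in $O(1)$ rounds by keeping $O(qn)$ edges in expectation. The procedure for the non-top classes is cheap.

### 3.1 Clustering and Filtering

A trial uses samples $U_1,U_2,U_3$.

**Defining the clusters.** Put each vertex of $U_1$ into $Z_j$ with probability $d_j^{-1/2}$. For $j\ge2$, make each vertex of $U_2$ a *$j$-volunteer* with probability $2^{-j}$. All these coins are independent.

If $\deg(u)\ge qd_j$, let $t_j(u)$ be the edge at position $\lfloor qd_j\rfloor$ at $u$. Such a vertex is *$j$-ready* if one of its edges up to $t_j(u)$ leads to $Z_j$. This fails with probability at most $\exp(-\sqrt{d_j}/2)$. Let $z_j(u)$ be the other end of the first such edge.

For $j=1,2,\dots$, we give each $j$-ready vertex a center $c_j(u)\in Z_j$ as follows.

- If $j\ge2$ is not top, group the vertices that are both $(j-1)$-ready and $j$-ready by $c_{j-1}$, and sort each group by $t_j$. If $y$ is the first $j$-volunteer of a group, every later member $u$ sets $c_j(u)=z_j(y)$.
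- Every other $j$-ready vertex sets $c_j(u)=z_j(u)$ and keeps the edge $(u,z_j(u))$.

**Claim 7.** The clustering keeps $O(n)$ edges in expectation. Every $j$-ready $u$ has a walk to $c_j(u)$ of at most $2^j-1$ kept edges, each at most $t_j(u)$, whose other vertices lie in $U_1\cup U_2$.

*Proof.* If $u$ follows a volunteer $y$, use the walk $u\leadsto c_{j-1}(u)\leadsto y\to z_j(y)$. By induction it has at most $2(2^{j-1}-1)+1$ edges. They are at most $t_j(u)$, since $t_j(y)\le t_j(u)$.

Class 1 and the top classes keep at most $3n$ edges. For any other $j$, the vertices that are not $(j-1)$-ready keep at most $n\exp(-\sqrt{d_{j-1}}/2)$ edges in expectation.

Now condition on the sets $Z_i$ and on the volunteers of levels below $j$. This fixes the groups. Vertices still belong to $U_2$ independently, each with probability at least $q^{-1}\prod_{i\ge2}(1-2^{-i})\ge1/(2q)$. So a group keeps at most $2^{j+1}q$ edges in expectation. There are at most $|Z_{j-1}|$ groups, which gives $2^{j+1}nd_{j-1}^{-1/2}$ edges in expectation. Both bounds sum to $O(n)$ over $j$. ∎

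**One filtering pass.** Let $E'_j$ be the remaining part of $E_j$. If $|E'_j|\le2^{-j}qn$, keep all of it. Otherwise each trial *picks* every edge of $E_j'$ with probability $\eta=2^{-j}qn/|E'_j|$. It keeps the picked edges that have an endpoint in $U_3$, at most $2^{1-j}n$ in expectation.

View an edge $(u,v)\in E_j'$ with $j$-ready endpoints as an edge between $c_j(u)$ and $c_j(v)$. Let $k_j=\lfloor k/2^{j+1}\rfloor$. Such an edge $e=(u,v)$ is served if $c_j(u)$ and $c_j(v)$ are joined by a path of at most $2k_j-1$ picked edges of this kind, all smaller than $e$ and with both endpoints in $U_3\cup\{u,v\}$. All other edges of $E'_j$ are missed. After a vote, the left-over edges form the next $E'_j$.

### 3.2 Analysis

*Proof of Lemma 6.* Each edge of a serving path differs from $e$. So it has an endpoint in $U_3$ and is kept. Every edge of $E_j$ is larger than $t_j$ at both its endpoints. Claim 7 therefore expands the path into a walk through the samples with at most
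$$(2k_j-1)+4k_j(2^j-1)\le2k-1$$
edges, all smaller than $e$.

Call an edge *bad* if it is missed although both endpoints are ready. Being bad is independent of whether the edge is picked and of whether its endpoints lie in $U_3$. The bad picked edges inside $U_3$ form a graph on $Z_j$ with no cycle of length at most $2k_j$, counting loops and parallel edges. Indeed, the largest edge of such a cycle would be served.

Since $d_j<N$, we have $k>2^{j+4}$. Hence $k_j\ge k/2^{j+2}$ and $N^{1/k_j}\le d_j^{1/4}$. The size of $Z_j$ is binomial with mean $Nd_j^{-1/2}\ge1$. The Moore bound gives
$$\frac{\eta}{q^2}\,\mathbf E[\#\text{bad}]=O(Nd_j^{-1/4}),\qquad\text{so}\qquad \mathbf E[\#\text{bad}]=O(2^jd_j^{-1/4})\,|E'_j|.$$
As $2^j\le d_j^{1/8}$, a trial misses $O(d_j^{-1/8})|E'_j|$ edges in expectation, including those with an unready endpoint. By Lemma 2, after 17 independent passes $O(qnd_j^{-1/8})$ edges of $E_j$ remain in expectation. We keep them, at a total cost of $O(qn)$.

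It remains to implement a pass, for all classes in parallel. Each vertex finds its $z_j$ in every trial by reading the colors and coins of its neighbors. For non-top classes it reads only its first $q\sqrt N$ neighbors.

Every $j$-volunteer publishes its values $t_i,z_i$ and its volunteer bits for $i\le j$. Since $\sum_jj2^{-j}=O(1)$, this is $O(n)$ words over all trials, by Chebyshev's inequality. From these words a task computes, level by level, the centers of the volunteers and the first volunteer of each group. It can then compute the centers of any $u$ from the values $t_i(u),z_i(u)$. We process these values in batches of $O(n)$ words.

For the vote, the public data are the picked edges inside $U_3$ and their centers. Over all trials there are at most $n$ such edges in expectation. Their indicators are pairwise independent, so Chebyshev's inequality bounds their number by $O(n)$. Both labels of $u$ list its centers and its picked edges to $U_3$ with their centers. The volume is $O(n^2/\sqrt N+n^{1.9})$ for non-top classes and $O(n^2)$ for top classes. ∎

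### 3.3 Dividing $G_{low}$ into Sparse and Dense Regions

In this subsection and in Sections 4 and 5, all edges belong to $G_{low}$. Any $z$ vertices span at most $zq\delta^{32}$ of its edges. In particular, it has $m\le qn\delta^{32}$ edges.

Let $a=\lfloor(k-1)/2\rfloor$ and $b=k-2-a\in\{a-1,a\}$. A trial takes a sample $U$. For each $h\in\{a,b\}$, it also takes a set $C_h$ that contains every vertex independently with probability $\delta^{-h}$.

An *$h$-route* of $v$ is a path of at most $h$ edges from $v$ to $U\cap C_h$ whose vertices other than $v$ lie in $U$. Let $\rho_h(v)$ be the least weight and $\tau_h(v)$ the least bottleneck of an $h$-route. Both are $\infty$ if there is no route.

**Definition 8.** A vertex $v$ is *dense for* an edge $e$ if $\rho_h(v)\le h\,w(e)$ for each $h\in\{a,b\}$. Otherwise it is *sparse for* $e$. An edge is *sparse* in a trial if both endpoints are sparse for it, and *dense* otherwise.

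If $v$ is sparse for $e$, then it is sparse for all smaller edges, and $\tau_h(v)>e$ for some $h$.

The events that individual edges are monochromatic are pairwise independent. So with probability $1-O(1/n)$ the graphs $G_{low}[U]$ of all trials have $O(n\delta^{32})$ edges in total, and Lemma 4 applies to their union.

## 4 Handling the Sparse Subgraph

### 4.1 Many Faults

**Lemma 9.** If $q\ge n^{1/4}$, there is a cheap trial procedure that, in expectation, keeps $O(n\delta)$ edges and misses $O(qn\delta)$ sparse edges.

**The algorithm.** Let $L=2a-1$. For each vertex $u$, define a set $J(u)$ by scanning the edges at $u$ in increasing order. The arc $e=(u,v)$ is *covered* if some $u$–$v$ path has at most $L$ edges, all smaller than $e$, has its inner vertices in $U$, and starts with an edge of $J(u)$. An uncovered arc with $v\in U$ is added to $J(u)$.

A vertex is *excluded* if it lies in $U$, or if it is sparse for more than $N^{0.6}$ of its edges into $U$. The trial keeps all of $G_{low}[U]$. Each non-excluded $u$ also keeps the edges of $J(u)$ for which it is sparse. A sparse edge is served if neither endpoint is excluded and one of its arcs is covered.

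*Proof of Lemma 9.* **Stretch.** Take a path covering a served arc $e=(u,v)$. All its edges except possibly the last one, $(y,v)$, are kept. Here $y\in U$, and $v$ is sparse for $(y,v)$. So either this edge is kept by $v$, or the arc $(v,y)$ is covered by a path of kept edges. We obtain a walk of at most $2L-1\le2k-1$ kept edges, all smaller than $e$.

**Size.** Since $\delta^{32}\le q$, in expectation $G_{low}[U]$ has at most $n$ edges, and at most $2qn$ edges touch $U$. Once a vertex has edges into both $U\cap C_a$ and $U\cap C_b$, it is dense for all larger edges. As $\delta^h\le\sqrt N$, the second kind of exclusion has probability $\exp(-\Omega(N^{0.1}))=O(1/N)$. Thus exclusions cause $O(qn)$ misses in expectation.

Fix $h\in\{a,b\}$. For an arc $e$ out of $u$, let $R(e)$ be the set of vertices of $U$ reached from $u$ by a path of between $1$ and $h$ edges, all smaller than $e$, that starts in $J(u)$ and has its inner vertices in $U$. Call $e$ *open* if it is uncovered and $R(e)\cap C_h=\emptyset$. An uncovered arc for which its tail is sparse is open for some $h$.

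We claim that whether $e=(u,v)$ is open does not depend on whether $u$ and $v$ lie in $U$. For $u$ this is immediate. For $v$, compare two samples that differ only in $v$, and suppose $e$ is uncovered under the first. By induction they make the same decisions before $e$. Indeed, a path valid under only one of them contains $v$, and its prefix up to $v$ would cover $e$ under the first. For the same reason, $e$ is uncovered under both, and $R(e)$ is the same under both.

Let $D$ be the set of uncovered arcs with both ends in $U$. Each arc of $D$ lies in the set $J$ of its tail. We show that for $\lambda\ge1$,
$$\#\{e\in D:\ |R(e)|<\lambda^h\}\le4(\lambda+1)|U|.\tag{1}$$

Suppose not. Split $U$ into a left and a right side so that at least a quarter of these arcs go from left to right. Those arcs contain a subgraph of minimum degree greater than $\lambda+1$. This subgraph has no cycle of length at most $2a$. To see this, let $(u,v)$ be the largest arc of such a cycle. The other cycle edge at $u$ also lies in $J(u)$, so the rest of the cycle covers $(u,v)$, which is impossible.

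Now let $e=(u,v)$ be the largest arc of the subgraph. More than $\lambda^h$ non-backtracking walks of $h$ edges leave $u$ and avoid $e$. They are paths with distinct ends, so $|R(e)|>\lambda^h$. This contradiction proves (1).

The sets $D$ and $R(e)$ do not depend on $C_h$. Given $U$, an arc of $D$ is open with probability $(1-\delta^{-h})^{|R(e)|}$. By (1) with $\lambda=2^i\delta$, the expected number of open arcs in $D$ is at most
$$8\delta N+\sum_{i\ge1}8\cdot2^i\delta N\exp(-2^{i-1})=O(\delta N).$$
By the independence claim, in expectation there are $O(q^2\delta N)=O(qn\delta)$ open arcs, and $O(n\delta)$ of them have their head in $U$. These two numbers bound the remaining missed and kept edges.

**Implementation.** For all $x,y\in U$, compute the least bottleneck of an $x$–$y$ path in $G_{low}[U]$ with at most $L-1$ edges, and likewise with at most $L-2$ edges. Since $N\le n^{3/4}$, Lemma 4 applies with $T=O(n^{1.75})$.

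For each trial and each non-excluded $u$, a task reads these values for all pairs among the at most $N^{0.6}$ relevant neighbors of $u$. It then computes the kept part of $J(u)$. Each task has size $O(N^{1.2})=O(n)$, and their total size is $O(mN^{0.6})$.

For each juror and each $y\in U$, the long label of $u$ gives the least bottleneck of a path to $y$ through $U$ that has at most $L-1$ edges and starts with a kept edge of $J(u)$. Computing these labels takes expected volume $O(n^{1.75}\delta\log n)$. The short label lists the vertex's edges into $U$. Both labels include $\rho_a$, $\rho_b$ (computed in Section 5) and the exclusion bit. Lemma 3 applies. ∎

### 4.2 Few Faults

Fix $h\in\{a,b\}$. Orient each edge $e=(u,v)$ away from its smaller identifier, and let $\pi_e=\Pr[\tau_h(u)>e]$.

**Lemma 10.** If $q<n^{1/4}$, there is a cheap procedure, independent of the trials, that keeps $O(qn\delta)$ edges in expectation and protects a set of *handled* edges such that
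$$\sum_e\pi_e^2\,\Pr[e\text{ is not handled}]=O(qn\delta).$$

**The algorithm.** Let $K=\lceil\delta^{64}\rceil$. Draw $2K$ independent copies $(U^i,C^i)$ of $(U,C_h)$. Write $\tau(x;U',C')$ for the value of $\tau_h(x)$ under the pair $(U',C')$.

Each vertex $x$ independently chooses uniform indices $i(x)\in[1,K]$ and $j(x)\in[K+1,2K]$. It also chooses a radius $r_x\in\{-\infty,1,\dots,h-1\}$ with
$$\Pr[r_x\ge r]=\delta^{-r}/q\qquad(1\le r\le h-1).$$
Put $T_x=\tau(x;U^{i(x)},C^{i(x)})$ and $(U_x,C_x)=(U^{j(x)},C^{j(x)})$. Order the vertices by $T_x$, breaking ties by identifiers. Let $\mathrm{dist}_x(v)$ be the least number of edges on an $x$–$v$ path whose edges are smaller than $T_x$ and whose inner vertices lie in $U_x$. We use four terms:

- $x$ is *live* if $\tau(x;U_x,C_x)\ge T_x$.
- $v$ is *safe for* $x$ if $\tau(x;U_x+v,C_x)\ge T_x$. This implies that $x$ is live.
- $x$ *captures* $v$ if $v$ is safe for $x$ and $\mathrm{dist}_x(v)\le r_x$.
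- $x$ *touches* $v$ if $x$ is live and $\mathrm{dist}_x(v)\le r_x+1$.

Among the vertices that are not captured by any vertex higher than $x$, let $I_x$ be those captured by $x$ and $B_x$ those touched by $x$. The sets $I_x$ are disjoint, and $I_x\subseteq B_x$.

For an edge $e$, let $x$ be the highest vertex that captures one of its endpoints. The edge is handled if $x$ exists and $e<T_x$. A handled edge goes to the *piece* of $x$ if both endpoints lie in $B_x$. Otherwise it is *stray*, and we keep it.

In each piece we run the fault-tolerant greedy algorithm. It scans the edges in increasing order. It keeps $e$ if some set $F_e$ of at most $f$ vertices, avoiding the ends of $e$, meets every path of at most $2k-1$ previously kept piece edges between those ends. Every handled edge is then protected.

**Analysis.** Let $\Gamma_x=\{v:\mathrm{dist}_x(v)\le h\}$ if $x$ is live, and $\Gamma_x=\emptyset$ otherwise.

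**Claim 11.** (i) $\mathbf E|\Gamma_x|=O(q\delta^h)$, and w.h.p. $|\Gamma_x|=O(q\delta^h\log n)$. (ii) For each $d$, the expected number of unsafe $v\in\Gamma_x$ with $\mathrm{dist}_x(v)=d$ is at most $q$.

*Proof.* Fix $T_x$, which is independent of $(U_x,C_x)$.

(i) Explore from $x$ in breadth-first order, revealing the coins of a vertex when it is first reached. Each new vertex lies in $U_x\cap C_x$ with probability $\delta^{-h}/q$, and in that case $x$ is not live. So $|\Gamma_x|-1$ is dominated by a geometric variable with mean $q\delta^h$.

(ii) The case $d=0$ is trivial. Otherwise such a $v$ lies outside $U_x$. Insert it. Now $x$ has an $h$-route with bottleneck below $T_x$, and every such route contains $v$. On one with the fewest edges, $v$ is exactly $d$ edges from $x$. So the new outcome determines $v$. The old outcome is at most $q$ times as likely as the new one, and the bound follows. ∎

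**Claim 12.** $\mathbf E\sum_x|B_x|=O(n\delta)$, and the expected number of stray edges is $O(qn\delta)$.

*Proof.* Fix everything except the radii. Consider a pair $(x,v)$ with $v\in\Gamma_x$, and let $d=\mathrm{dist}_x(v)$.

- If $v$ is safe and $d<h$, then $x$ touches $v$ with at most $\delta$ times the probability that it captures $v$. The radii are independent, so $\Pr[v\in B_x]\le\delta\Pr[v\in I_x]$. These pairs contribute at most $n\delta$.
- If $d=h$, the touching probability is $\delta^{1-h}/q$. By Claim 11(i), these pairs contribute $O(n\delta)$ in expectation.
- If $v$ is unsafe, the touching probability is at most $\delta^{1-d}/q$. By Claim 11(ii), these pairs contribute at most $n\sum_{d\ge0}\delta^{1-d}=O(n\delta)$ in expectation.

Now take a stray edge with ends $u\in I_x$ and $v\notin B_x$. No vertex higher than $x$ captures $u$ or $v$, so $x$ does not touch $v$. Hence $u\ne x$ and $u\notin U_x$. Insert $u$ into $U^{j(x)}$. No threshold $T_y$ changes. Since $u$ was safe, $x$ stays live, and it now touches $v$.

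Suppose a higher vertex $y$ now captures $v$. Then $j(y)=j(x)$, and both $u$ and $v$ were safe for $y$ before the insertion. If the capturing path avoids $u$, then $y$ already captured $v$. Otherwise $y$ already captured $u$. Both are impossible, so $v\in B_x$ in the new outcome.

The new outcome and the pair $(x,v)$ determine $u$. Namely, among the vertices of $U_x$ joined to $v$ by an edge below $T_x$, it is the unique minimizer of $\mathrm{dist}_x$. Another such vertex that is no farther would have a shortest path avoiding $u$, and $x$ would have touched $v$ before. So the expected number of stray edges is at most $q\,\mathbf E\sum_x|B_x|$. ∎

The next claim combines the sampling argument of [BP19] with an unbalanced Moore bound (compare [Hoo02]).

**Claim 13.** Let $\alpha=|I_x|$ and $\beta=|B_x|$. The greedy algorithm keeps $O\big(q\beta+q\sqrt{\alpha\beta}\,(\beta/q)^{1/k}\big)$ edges in the piece of $x$.

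*Proof.* First consider a graph with $\mu$ edges, $\beta'$ vertices, a vertex cover of size $\alpha'$, and girth greater than $2k$. We show that
$$\mu\le8\beta'+8\sqrt{\alpha'\beta'}\,\beta'^{1/k}.\tag{2}$$
Assume $\mu>8\beta'$. Choose a subset of the cover whose cut has at least $\mu/2$ edges, and call it the left side. In this bipartite graph, repeatedly delete left vertices of degree below $g_1=\mu/(4\alpha')$ and right vertices of degree below $g_2=\mu/(4\beta')$. Fewer than $\mu/2$ edges are deleted, so some remain. Also $g_1\ge g_2>2$.

Non-backtracking walks of $k$ edges from one vertex have distinct ends. Multiplying the counts from a left vertex and from a right vertex gives $(g_1g_2/4)^k\le\beta'^2$. This proves (2).

If $\beta<q$, the piece has at most $q\beta$ edges. Otherwise, sample its vertices with probability $1/q$. Retain a kept edge $e$ if both its ends are sampled and no vertex of $F_e$ is. This has probability at least $1/(2q^2)$. The retained graph has girth greater than $2k$, because the largest edge $e$ of a short cycle would have a vertex of $F_e$ on that cycle. The sampled part of $I_x$ is a vertex cover.

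Take expectations in (2). By the Cauchy–Schwarz and Jensen inequalities,
$$\mathbf E\big[\sqrt{\alpha'}\,\beta'^{1/2+1/k}\big]\le(\mathbf E\alpha')^{1/2}(\mathbf E\beta'^2)^{1/4+1/(2k)}.$$
Substituting $\mathbf E\alpha'=\alpha/q$ and $\mathbf E\beta'^2\le2(\beta/q)^2$ proves the claim. ∎

*Proof of Lemma 10.* **Size.** By Claim 11(i) and $h\le(k-1)/2$, w.h.p.
$$(|B_x|/q)^{1/k}=O\big(\sqrt\delta\,(\log n/\sqrt\delta)^{1/k}\big)=O(\sqrt\delta).$$
For the last step, either $\delta\ge\log^2n$, or $k=\Omega(\log n/\log\log n)$ because $N>n^{3/4}$. Moreover, $\sum_x\sqrt{|I_x||B_x|}\le(n\sum_x|B_x|)^{1/2}$. Claims 12 and 13 now bound the expected number of kept edges by $O(qn\delta)$.

**Unhandled edges.** Fix the $2K$ pairs. For an oriented edge $e=(u,v)$, define the following probabilities over $i(u)$ and $j(u)$:
$$\kappa_e=\Pr[e<T_u,\ v\text{ is safe for }u],\qquad \kappa'_e=\Pr[e<T_u,\ u\text{ is live}].$$
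With probability $\kappa_e/(q\delta)$, we have $e<T_u$ and $u$ captures $v$. In that case $e$ and all smaller edges at $v$ are handled. These events are independent for different edges into $v$. Scan those edges in decreasing order and sum the probabilities of being the first success. This gives
$$\sum_{e\text{ into }v}\kappa_e\Pr[e\text{ is not handled}\mid\text{the pairs}]\le q\delta.\tag{3}$$

Now let the pairs be random. Two independent copies of $\tau_h(u)$ both exceed $e$ with probability $\pi_e^2$, so by symmetry $\mathbf E\kappa'_e\ge\pi_e^2/2$. Hence
$$\pi_e^2/2\le\kappa_e+(\kappa'_e-\kappa_e)+|\kappa'_e-\mathbf E\kappa'_e|.$$
Multiply by the indicator that $e$ is not handled, sum over $e$, and take expectations.

The first term contributes at most $qn\delta$, by (3). The second contributes at most $qn$, by Claim 11(ii) with $d=1$. For the third, $\kappa'_e$ is an average of $K^2$ indicators, each correlated with fewer than $2K$ of them. Its variance is thus at most $2/K$, and the term contributes at most $m\sqrt{2/K}=O(qn)$.

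**Implementation.** The disjoint union of the graphs $G_{low}[U^i]$ has $2Km/q^2$ edges in expectation. So it has $O(n\delta^{96})$ edges with probability at least $9/10$. This is the exceptional load bound mentioned in Section 2.2.

Use Lemma 4, followed by one step along the edges of $G_{low}$, to compute for every $i$, $v$ and $r\le h$ the least bottleneck of a route of $v$ with at most $r$ edges. This determines all $T_x$ and the live vertices.

Next search from every live $x$ in $G_{low}[U_x]$, starting at its neighbors and using edges below $T_x$. The tables lie in $\Gamma_x$, which has $O(n^{0.63})$ vertices because $q\delta^h\le\sqrt{qn}$. A task for $x$ then reads all edges below $T_x$ at $x$ and at the vertices of $U_x$ with $\mathrm{dist}_x<h$. These edges lie inside $\Gamma_x$, so there are $O(n^{0.63}q\delta^{32})=O(n^{0.89})$ of them. They determine $\mathrm{dist}_x$ on $\Gamma_x$.

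A vertex $v\in\Gamma_x$ is unsafe exactly when, under $(U_x+v,C_x)$, it has a route of at most $h-\mathrm{dist}_x(v)$ edges with bottleneck below $T_x$. This can be read from the computed values and from whether $v\in C_x$. Sorting now gives the sets $I_x$, $B_x$ and the pieces. Each piece lies inside $\Gamma_x$ and fits in one task. The volume is $O(n^{1.89})$. ∎

## 5 Handling the Dense Subgraph

**Lemma 14.** There is a cheap trial procedure that, in expectation, keeps $O(n\delta)$ edges and misses $O(qn\delta)$ dense edges.

Besides $U$, the trial uses samples $W,X,Y$.

**The first level of clustering.** For each $h\in\{a,b\}$, every $v$ with $0<\rho_h(v)<\infty$ keeps the first edge $(v,y)$ of a lightest $h$-route. Then $y\in U$ and $\rho_h(y)\le\rho_h(v)-w(v,y)$. Following these edges leads from $v$, through $U$, to a center $s_h(v)\in U\cap C_h$ within weight $\rho_h(v)$.

**The second level of clustering.** Apply the linking step, with sample $W$ and centers $s_b$, to the arcs $e=(u,v)$ such that $v$ is dense for $e$. A scanned arc that is not new is served by a walk of weight at most $(2b+1)w(e)$.

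If such an arc is not scanned, then $u$ has joined a marked center $s^*(u)$ through a smaller link. So $u$ reaches $s^*(u)$ within weight $(b+1)w(e)$. We give this arc the *type* $(s^*(u),s_a(v))$.

**Connecting clusters.** A typed arc $(u,v)$ is *first* if no smaller arc of its type has its tail in $X+u$ and its head in $Y+v$. Keep every first arc with $u\in X$ or $v\in Y$. Typed arcs that are not first are served. An edge is served if one of its arcs is.

*Proof of Lemma 14.* Let $e=(u,v)$ be typed and not first. Let $(u',v')$ be a smallest arc of its type in $(X+u)\times(Y+v)$. This arc is first. It differs from $(u,v)$, so $u'\in X$ or $v'\in Y$, and it is kept. The walk
$$u\leadsto s^*(u)\leadsto u'\to v'\leadsto s_a(v)\leadsto v$$
runs through the samples and has weight at most $(2(b+1)+1+2a)w(e)=(2k-1)w(e)$.

The expected number of types is at most $N^2\delta^{-(b+1)-a}+N=O(N\delta)$. Whether $(u,v)$ is first is independent of the events $u\in X$ and $v\in Y$. Each type has at most two first arcs in $X\times Y$, since they must belong to the same edge. Hence in expectation there are $O(q^2N\delta)=O(qn\delta)$ first arcs, and $O(n\delta)$ of them are kept. Every missed dense edge has a new arc or a first arc, so Observation 5 completes the count.

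To implement the first level, search for $h-1$ steps from $U\cap C_h$ in $G_{low}[U]$, and pass the values to all neighbors. One task collects the parent pointers of the sampled vertices and finds their centers. Every other vertex reads its centers from its parents.

An arc can become a link in only one trial. It has its tail in $X$ or its head in $Y$ in at most two trials. So the links and the kept first arcs are found by sorting $O(m)$ records.

For each juror, the short label of a vertex holds its values $\rho_h$ and $s_h$, its joined center and its joining link. The long label of $u$ adds:

- its links, with their centers;
- the kept first arcs from $X$ into $u$, with their types;
- for each $z\in U\cap C_a$, the smallest arc of type $(s^*(u),z)$ in $(X+u)\times Y$.

The arc $(u',v')$ above is found in the third item of $u$ if $v'\in Y$, and in the second item of $v$ otherwise. Since $\mathbf E|U\cap C_a|\le\delta\sqrt N$, Lemma 3 applies. ∎

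## 6 Completing the Construction

> **Algorithm FaultTolerantSpanner**
>
> 1. If $k<k_0$, run the trials of Appendix A, vote, keep the left-over edges and stop.
> 2. Protect the high-rank edges by Lemma 6.
> 3. If $q\ge n^{1/4}$, let each trial run Lemmas 9 and 14 with the same $U,C_a,C_b$. Vote and keep the left-over edges.
> 4. If $q<n^{1/4}$, let each trial run Lemma 14, missing all sparse edges, and vote. Run Lemma 10 for each $h\in\{a,b\}$. Keep the left-over edges that no run handled.

*Proof of Theorem 1.* By Lemmas 2, 6 and 10, w.h.p. every edge is protected.

**Expected size.** Steps 1–3 keep $O(qn\delta)$ edges in expectation, by Lemmas 2, 6, 9, 14 and 15.

In Step 4, a left-over edge is missed by more than $q/4$ trials. By Lemma 14, in expectation only $O(qn\delta)$ edges are both dense and missed in more than $q/8$ trials. Any other left-over edge $e=(u,v)$ is sparse in more than $q/8$ trials. So for some $h$, the event $\tau_h(u)>e$ holds in more than $q/16$ trials.

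The color indicators of independently colored vertices are negatively associated [DR98]. That is, decreasing functions of disjoint sets of indicators are non-positively correlated. The event $\tau_h(u)>e$ is decreasing in $U$, so it holds in two given trials with probability at most $\pi_e^2$. By Markov's inequality for the number of such pairs, it holds in more than $q/16$ trials with probability $O(\pi_e^2)$. The procedure of Lemma 10 is independent of the trials, so that lemma bounds the expected number of these edges that remain unhandled by $O(qn\delta)$.

It remains to obtain the size bound w.h.p. A load violation of probability $n^{-\Omega(1)}$ is dealt with by $O(1)$ retries.

**High probability when $N<n^{0.1}$.** Here $q>n^{0.9}$, so Step 4 is not used. Consider one family of $q$ trials, conditioned on everything before it. Every edge kept by a trial has an endpoint in one of its samples. So w.h.p. no trial keeps more than $n^{1.2}$ edges.

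Consider the sums $\sum_c\min\{\mathrm{kept}_c,n^{1.2}\}$ and $\sum_c\mathrm{missed}_c/q$, the latter taken separately for each class in Step 2. They are functions of $n+q$ independent variables: the colors of each vertex and the coins of each trial. One variable affects at most $2k_0$ trials, and so changes each sum by $O(n^{1.2})$.

By McDiarmid's inequality, each sum exceeds its expectation by more than $n^{1.8}$ with probability $\exp(-\Omega(n^{0.2}))$. Over all passes and classes these errors total $O(n^{1.8}\log n)=O(qn)$.

**High probability when $N\ge n^{0.1}$.** Now $\Theta(\log n)$ independent copies of a cheap procedure can run at once. Do this for the non-top classes and for Steps 3 and 4. With constant probability, a copy respects its load bounds and keeps $O(qn\delta)$ edges. Adopt the completed copy that keeps the fewest.

For the top classes, a pass shrinks the expected number of remaining edges by a factor $n^{\Omega(1)}$. So a sufficiently large constant number of passes finishes them w.h.p. A pass keeps at most $2qn$ cluster edges. An edge can be kept as a picked edge by at most two trials, so by a Chernoff bound a pass keeps $O(qn)$ picked edges w.h.p.

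In Step 1 we have $\delta=n^{\Omega(1)}$. At each level with marks, draw $\Theta(\log n)$ independent markings, which take $O(1)$ words per center. Adopt the marking that gives the fewest links over all trials. W.h.p. it gives at most $2qn\delta$ links. By Chernoff bounds, the following also hold w.h.p. for all candidate markings:

- Level $i\ge1$ of each trial has $O(N/\delta^i)$ centers. So the last level has $O(qn\delta)$ links in total.
- A vertex with $z$ links at some level of a trial has $O(q(z+\log n))$ new arcs there.

Since $\log n=O(\delta)$, the kept and left-over edges number $O(qn\delta)$.

In all cases the algorithm takes $O(1)$ rounds and w.h.p. keeps $O(qn\delta)=O(f^{1-1/k}n^{1+1/k})$ edges. ∎

## A Fault-Tolerant Spanners for $2\le k<k_0$

**Lemma 15.** If $2\le k<k_0$, there is an $O(1)$-round trial procedure on $G$ that, in expectation, keeps $O(n\delta)$ edges and misses $O(qn\delta)$ edges.

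*Proof.* Start with $E^0=E(G)$, and let every vertex be its own center. At level $i=0,\dots,k-1$, apply the linking step with a fresh sample $W_i$ to both arcs of every edge of $E^i$. No centers are marked at the last level. Let $E^{i+1}$ consist of the edges of $E^i$ that neither endpoint scanned. Their endpoints have joined centers, which become their centers at the next level. Note that $E^k=\emptyset$.

By induction, each endpoint $v$ of an edge $e\in E^i$ reaches its center by $i$ links, all smaller than $e$, whose vertices other than $v$ lie in the samples. A scanned arc of level $i$ that is not new is therefore served by a walk of $2i+1\le2k-1$ smaller edges. So every missed edge has a new arc at some level.

Observation 5 gives the required bounds at the levels below $k-1$. A center at level $k-1$ lies in $W_0$ and was marked $k-1$ times. So there are at most $N/\delta^{k-1}=\delta$ such centers in expectation. This bounds the expected number of links of a vertex at the last level, and its expected number of new arcs is again $q$ times as large.

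At level $i$, each vertex $v$ lies in $W_i$ for exactly one trial. It sends its neighbors its center, that center's mark and its latest joining link in this trial. Every vertex can then compute its links in all trials.

For the vote, the short label holds a vertex's centers and joining links at all levels. The long label adds its links and their centers. The long labels have expected total size $O(n\delta\log n)=O(n^{1.5}\log n)$, so Lemma 3 applies. ∎
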